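\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ball}{\mathbf{B}^d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\emphdef}[1]{\emph{\textbf{#1}}}

\title{The Quantitative Fractional Helly Theorem via Widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Quantitative Fractional Helly Theorem of Jung and Nasz\'odi, in which the only result quoted is Helly's Theorem. The proof works for $(2d+1)$-tuples as well as for $(3d+1)$-tuples, and it replaces the volume bound $d^{-cd^2}$ by any number less than one. The quantitative $(p,q)$-Theorem follows with the same improvements.
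\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

B\'ar\'any, Katchalski and Pach \cite{BKP82} proved the \emphdef{Quantitative Volume Theorem}: \emph{if every $2d$ members of a finite family of convex sets in $\R^d$ intersect in volume at least one, then the whole family intersects in volume at least a positive constant that depends only on $d$.} The constant was improved by Nasz\'odi \cite{Na16}, and then to $c^dd^{-3d/2}$ by Brazitikos \cite{Bra17}. Here $c$ is an absolute constant, and the case $d=1$ shows that $c\le1$.

Katchalski and Liu \cite{KL79} extended Helly's Theorem in another direction. Their \emphdef{Fractional Helly Theorem} (see also \cite[Chapter~8]{Mat02}) reads as follows. \emph{If at least $\alpha\binom{n}{d+1}$ of the $(d+1)$-tuples of $n\ge d+1$ convex sets in $\R^d$ have a common point, then some point belongs to at least $\frac{\alpha}{d+1}n$ of the sets.}

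Jung and Nasz\'odi combined the two in a Quantitative Fractional Helly Theorem (QFH).

\begin{theorem}[QFH, {\cite[Theorems~1.1 and~1.3]{JN}}]\label{thm:JN}
For every $d\ge1$ and $\alpha\in(0,1)$, there is a $\beta>0$ such that each family of $n\ge3d+1$ convex sets in $\R^d$ has the following two properties.
\begin{enumerate}
\item If at least $\alpha\binom{n}{3d+1}$ of its $(3d+1)$-tuples intersect in volume at least one, then at least $\beta n$ members intersect in volume at least $d^{-c'd^2}$, where $c'>0$ is an absolute constant.
\item If at least $\alpha\binom{n}{3d+1}$ of its $(3d+1)$-tuples contain a common ellipsoid of volume one, then at least $\beta n$ members contain a common ellipsoid of volume at least $c^{d^2}d^{-5d^2/2+d}$.
\end{enumerate}
\end{theorem}

The proof in \cite{JN} rests on the Quantitative Volume Theorem for ellipsoids, a lemma on John's ellipsoid from \cite{DFN}, and the Fractional Helly Theorem. Later, Jung \cite{Ju24} reduced the size of the tuples to $3d$. Frankl, Jung and Tomon \cite{FJT} reduced it to $2d$, with volume $d^{-O(d)}$, and to the optimal $d+1$, with a much smaller volume. Their argument for $2d$ is the shortest earlier proof known to us. It uses the Quantitative Volume Theorem, John's ellipsoid, and compactness of a space of convex bodies.

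We show that Helly's Theorem suffices. The idea is to compare convex sets by their widths, for which there is an exact Helly theorem, and to leave volume out of the argument altogether.

For sets $C_1,\dots,C_n$ and $I\subseteq[n]$, we write $C_I=\bigcap_{i\in I}C_i$. A \emph{convex body} is a compact convex set with nonempty interior. Our main result is the following.

\begin{theorem}[QFH in terms of homothets]\label{thm:main}
For every $d\ge1$, $m\ge2d+1$ and $\eps\in(0,1)$, there is a $\gamma>0$ with the following property.

\noindent Let $C_1,\dots,C_n$ be convex sets in $\R^d$, where $n\ge m$, and let $\alpha\in(0,1]$. Assume that $\G\subseteq\binom{[n]}{m}$ has at least $\alpha\binom nm$ elements, and that a convex body $B_I\subseteq C_I$ is given for each $I\in\G$.

\noindent Then, for some $I\in\G$, at least $\gamma\alpha n$ of the sets $C_i$ contain a common translate of $(1-\eps)B_I$. If $d=1$, then $\eps=0$ is also allowed.
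\end{theorem}

\begin{cor}[QFH with arbitrarily small loss]\label{cor:volume}
Let $d\ge1$, $m\ge2d+1$ and $v\in(0,1)$; if $d=1$, then $v=1$ is also allowed. There is a $\gamma=\gamma(d,m,v)>0$ such that the following holds for every $\alpha\in(0,1]$ and every family of $n\ge m$ convex sets in $\R^d$.

\noindent If at least $\alpha\binom nm$ of the $m$-tuples intersect in volume at least one, then at least $\gamma\alpha n$ members intersect in volume at least $v$. The same is true with ``contain a common ellipsoid of volume'' in place of ``intersect in volume''.
\end{cor}

Theorem~\ref{thm:JN} follows on taking $m=3d+1$, with $v=1$ for $d=1$ and $v=1/2$ for $d\ge2$. Indeed, with $c'=1$, both of its volume bounds are at most $1$ for $d=1$, and less than $1/2$ for $d\ge2$.

A volume arbitrarily close to one was obtained by Rolnick and Sober\'on \cite{RS} with tuples whose size grows as $v\to1$. For ellipsoids, there is no loss if the tuples have size $d(d+3)/2$, see \cite{SXS,JN}. We have not found Corollary~\ref{cor:volume} in the literature, but its analogue for the diameter is due to Sober\'on \cite[Theorem~4.1]{So16}.

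Our $\gamma$ is explicit, but very small. The proof in \cite{JN} gives a $\beta$ of the form $\alpha/C^d$, and this too can be recovered from widths.

\begin{proposition}[QFH -- a larger fraction]\label{prp:beta}
For $m=3d+1$, the conclusion of Theorem~\ref{thm:main} holds with $\gamma=2^{-4d}$ and with $2^{-8d}$ in place of $1-\eps$.
\end{proposition}

Finally, we consider the \emphdef{$(p,q)$-Theorem} of Alon and Kleitman \cite{AK92}. \emph{Let $p\ge q\ge d+1$. If among any $p$ members of a finite family of nonempty convex sets in $\R^d$ some $q$ have a common point, then the family can be pierced by a number of points that is bounded in terms of $p$, $q$ and $d$.} The second main result of \cite{JN} is the case $q=3d+1$, $v=c^{d^2}d^{-5d^2/2+d}$ of the following quantitative version.

\begin{theorem}[Quantitative $(p,q)$-Theorem]\label{thm:pq}
Let $p\ge q\ge2d+1$, and let $v$ be as in Corollary~\ref{cor:volume}. There is an integer $H=H(p,q,d,v)$ with the following property.

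\noindent Let $\C$ be a finite family of convex sets in $\R^d$. Assume that each member contains an ellipsoid of volume one, and that among any $p$ members some $q$ contain a common ellipsoid of volume one.

\noindent Then there are at most $H$ ellipsoids of volume $v$ such that each member of $\C$ contains one of them.
\end{theorem}

Section~\ref{sec:prelim} recalls two known consequences of Helly's Theorem, with their proofs. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:volume}, and hence Theorem~\ref{thm:JN}. The two supplementary results are derived in Sections~\ref{sec:beta} and~\ref{sec:pq}. Only there do we use the Fractional Helly Theorem and the $(p,q)$-Theorem.

Several ideas are borrowed. Assigning a \emph{seed} to each tuple and taking the most popular seed is the classical proof of the Fractional Helly Theorem, as adapted in \cite{JN}. Sorting the subsets of one convex body into boundedly many classes is done by compactness in \cite{FJT}. Applying Helly's Theorem for width in a random direction is the method of Dillon and Sober\'on \cite{DS} for the diameter. Our replacement for the Quantitative Volume Theorem, Lemma~\ref{lem:seed}, is a weak relative of the results on containment in a homothet in \cite{IN,AAK}, and its proof is a crude plank argument (cf.\ \cite{Ba91}). A weak lemma is enough because its constant affects only $\gamma$, and not the volume.

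\section{Preliminaries}\label{sec:prelim}

We use Helly's Theorem in the following form: \emph{a family of at least $d+1$ compact convex sets in $\R^d$ has a common point if every $d+1$ of its members do.}

The \emph{support function} and the \emph{width function} of a convex body $K\subset\R^d$ are
\[
h_K(u)=\max_{x\in K}\ip{u}{x},\qquad
w_K(u)=h_K(u)+h_K(-u)=\max_{x,y\in K}\ip{u}{x-y}.
\]
Note that $w_K$ is a norm on $\R^d$, and that $K\subseteq L$ if and only if $h_K\le h_L$. Inequalities between functions are meant pointwise.

The first lemma is due to Sober\'on \cite{So16}, and the proof is from \cite{DS}.

\begin{lemma}[Helly's Theorem for width]\label{lem:width}
Let $C_i$, $i\in I$, be finitely many, but at least $2d$, convex bodies in $\R^d$ such that $C_I$ is a convex body. Then
\[
w_{C_I}(u)=\min\bigl\{w_{C_S}(u): S\subseteq I,\ |S|=2d\bigr\}\qquad\text{for every }u\in\R^d.
\]
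\end{lemma}

\begin{proof}
Let $u\ne0$, and let $s$ be the minimum. Clearly, $w_{C_I}(u)\le s$. The compact convex sets
$\{(x,y)\in C_i\times C_i:\ip{u}{x-y}=s\}$, $i\in I$,
lie in one hyperplane of $\R^{2d}$. Any $2d$ of them meet, since $\ip{u}{x-y}$ takes every value in $[0,w_{C_S}(u)]$ on $C_S\times C_S$. By Helly's Theorem in dimension $2d-1$, they all meet. Hence $w_{C_I}(u)\ge s$.
\end{proof}

The second lemma goes back to Minkowski and Radon. We include the standard proof.

\begin{lemma}[A central point]\label{lem:center}
Every convex body $K\subset\R^d$ contains a point $z$ such that
\[
w_K(u)\le(d+1)\bigl(h_K(u)-\ip{u}{z}\bigr)\qquad\text{for every }u\in\R^d.
\]
\end{lemma}

\begin{proof}
Consider the subsets $\frac{1}{d+1}(x+dK)$ of $K$, where $x\in K$. Any $d+1$ of them contain the mean of the corresponding points $x$. By Helly's Theorem, they all contain a point $z$. Given $u$, take $x\in K$ with $\ip{u}{x}=-h_K(-u)$. Then
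\[
(d+1)\ip{u}{z}\le -h_K(-u)+d\,h_K(u)=(d+1)h_K(u)-w_K(u).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} -- QFH in terms of homothets}\label{sec:main}

In Lemma~\ref{lem:width}, the best subfamily depends on the direction. The key observation is that, up to a constant factor, one subfamily serves all directions.

\begin{lemma}[Existence of seeds]\label{lem:seed}
In the setting of Lemma~\ref{lem:width}, let $N=\binom{|I|}{2d}$. Then there is a $2d$-element set $S\subseteq I$ with $w_{C_S}\le2N^2w_{C_I}$.
\end{lemma}

\begin{proof}
Suppose not. Then for each of the $N$ sets $S$, there is a vector $u_S$ with $w_{C_I}(u_S)=1$ and $w_{C_S}(u_S)>2N^2$. Let
\[
u=\sum_S t_Su_S,
\]
where the $t_S$ are independent and uniform in $\{0,1,\dots,N\}$. We always have $w_{C_I}(u)\le N^2$. By Lemma~\ref{lem:width}, one of the $N$ events $w_{C_S}(u)\le N^2$ therefore always occurs.

Now fix $S$ and all coefficients but $t_S$. Two different values of $t_S$ give vectors $u$ at distance more than $2N^2$ in the norm $w_{C_S}$, so at most one value gives $w_{C_S}(u)\le N^2$. Thus each of the $N$ events has probability at most $1/(N+1)$, a contradiction.
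\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Shrink each $C_i$ to the convex hull of the bodies $B_I$ with $i\in I\in\G$. (Indices that occur in no $I\in\G$ play no role.) Then, for $I\in\G$, the sets $C_i$ with $i\in I$ are convex bodies, and so is $C_I\supseteq B_I$. Put
\[
M=2\binom{m}{2d}^2,\qquad k=\left\lceil\frac{3M(d+1)}{\eps}\right\rceil,\qquad T=(2k+1)^{(2k+1)^d}.
\]

Call an $(m-1)$-element subset $S$ of $I\in\G$ a \emph{seed} of $I$ if $w_{C_S}\le Mw_{C_I}$. Since $m-1\ge2d$, and adding indices to $S$ does not increase $w_{C_S}$, every $I\in\G$ has a seed by Lemma~\ref{lem:seed}. So we can fix a set $S$ that is a seed of $S\cup\{j\}\in\G$ for all $j$ in some $J\subseteq[n]\setminus S$ with
\[
|J|\ge\alpha\binom nm\Big/\binom{n}{m-1}=\frac{\alpha(n-m+1)}{m}.
\]

We may assume that $0\in C_S$. Equip $\R^d$ with the norm $\|u\|=w_{C_S}(u)$, so that $|\ip ux|\le\|u\|$ for all $x\in C_S$. For $j\in J$, let $h_j$ be the support function of $C_S\cap C_j$. Each $h_j$ is $1$-Lipschitz in this norm, and maps the unit sphere into $[-1,1]$.

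Let $U$ be a maximal subset of the unit sphere with all pairwise distances greater than $1/k$. The balls of radius $\frac1{2k}$ around its points are disjoint and lie in a ball of radius $1+\frac1{2k}$, so $|U|\le(2k+1)^d$. Hence the integer vector $(\lfloor kh_j(u)\rfloor)_{u\in U}$ takes at most $T$ values, and it is the same for all $j$ in some $J'\subseteq J$ with $|J'|\ge|J|/T$. For $i,j\in J'$, the functions $h_i$ and $h_j$ differ by less than $1/k$ on $U$, and so by at most $3/k$ on the whole unit sphere.

Fix $j\in J'$, let $K=C_S\cap C_j$, and let $z$ be the point of $K$ given by Lemma~\ref{lem:center}. Since $S$ is a seed of $S\cup\{j\}$, for every $i\in J'$ and $u\in\R^d$ we have
\[
h_K(u)-h_i(u)\le\frac3k\|u\|\le\frac{3M}{k}w_K(u)\le\eps\bigl(h_K(u)-\ip uz\bigr).
\]
That is, $h_i(u)\ge(1-\eps)h_K(u)+\eps\ip uz$, which means that $(1-\eps)K+\eps z\subseteq C_S\cap C_i$. As $K\supseteq B_{S\cup\{j\}}$, we have found a translate of $(1-\eps)B_{S\cup\{j\}}$ in at least
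\[
|J'|+|S|\ge\frac{\alpha(n-m+1)}{mT}+m-1\ge\frac{\alpha n}{mT}
\]
of the sets. Thus $\gamma=1/(mT)$ works.

If $d=1$, then each $C_I$ is already the intersection of two of its intervals, so we may require $C_S=C_I$ in the definition of a seed. Then $C_S$ itself lies in $C_i$ for all $i\in J\cup S$, and we obtain $\eps=0$ with $\gamma=1/m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
Apply Theorem~\ref{thm:main} with $(1-\eps)^d=\sqrt v$, taking for $\G$ the tuples in the hypothesis. For ellipsoids, let $B_I$ be the given ellipsoid. For volume, let $B_I$ be any convex body of volume at least $\sqrt v$ in $C_I$. Such a body clearly exists if $v<1$. If $d=v=1$, it exists once the intervals are replaced by their closures, which does not change the length of any intersection.
\end{proof}

\section{Proof of Proposition~\ref{prp:beta} -- a larger fraction}\label{sec:beta}

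Here we follow the counting in \cite{JN}, with Lemma~\ref{lem:seed} as the geometric input. Shrink the sets $C_i$ as in Section~\ref{sec:main}. Let $N=\binom{3d+1}{2d}\le2^{3d}$ and $\lambda=2^{-8d}$, so that $2N^2(d+1)\le1/\lambda$.

For $I\in\G$, take $S\subset I$ from Lemma~\ref{lem:seed}, and $z\in C_I$ from Lemma~\ref{lem:center}. Since $z\in C_S$, we have
\[
h_{C_S-z}\le w_{C_S}\le2N^2w_{C_I}\le\lambda^{-1}h_{C_I-z}.
\]
Hence $C_I$ contains a translate of $\lambda C_S$. One $2d$-element set $S$ is obtained from at least
\[
\alpha\binom{n}{3d+1}\Big/\binom{n}{2d}=\frac\alpha N\binom{n-2d}{d+1}
\]
elements of $\G$. Each of these gives an intersecting $(d+1)$-tuple among the $n-2d$ convex sets $\{x:x+\lambda C_S\subseteq C_S\cap C_j\}$, $j\notin S$. By the Fractional Helly Theorem, some translate of $\lambda C_S$ lies in at least
\[
\frac{\alpha(n-2d)}{(d+1)N}+2d\ge2^{-4d}\alpha n
\]
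of the sets $C_i$. Since $C_S\supseteq B_I$ whenever $S\subset I\in\G$, the proposition follows.\qed

\section{Proof of Theorem~\ref{thm:pq} -- Quantitative \texorpdfstring{$(p,q)$}{(p,q)}-Theorem}\label{sec:pq}

We apply the classical $(p,q)$-Theorem in the parameter space of ellipsoids used by Sarkar, Xue and Sober\'on \cite{SXS}. Let $D=d(d+3)/2$.

Among any $n\ge p$ members of $\C$, at least $\binom np/\binom{n-q}{p-q}=\binom nq/\binom pq$ of the $q$-tuples contain a common ellipsoid of volume one. By Corollary~\ref{cor:volume}, there is thus a $P=P(p,q,d,v)\ge D+1$ such that among any $P$ members of $\C$, some $D+1$ contain a common ellipsoid of volume $v$.

Every ellipsoid has the form $a+A\Ball$, where $\Ball$ is the Euclidean unit ball, $a\in\R^d$, and $A$ is a symmetric positive definite matrix. We regard $(A,a)$ as a point of $\R^D$. For $C\in\C$, let $\widehat C$ be the set of those $(A,a)$ for which $a+A\Ball$ lies in $C$ and has volume at least $v$. This set is nonempty. It is convex, because $a+Ax$ is linear in $(A,a)$ for each $x$, and $\log\det A$ is concave.

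Among any $P$ of the sets $\widehat C$, some $D+1$ have a common point. By the $(p,q)$-Theorem in $\R^D$, these sets can be pierced by a number of points that is bounded in terms of $P$ and $D$. (If there are fewer than $P$ sets, take a point from each.) The corresponding ellipsoids, shrunk to volume $v$, are as required.\qed

\section{Concluding remarks}

For $d\ge2$, the volume statement of Corollary~\ref{cor:volume} fails with $v=1$. To see this, fix $n$ disjoint congruent caps of a ball, and let $C_i$ be the ball with the $i$th cap removed. After scaling, every $m$ of the sets intersect in volume exactly one, and every $m+1$ in a smaller volume.

Our proof needs $m\ge2d+1$, so it does not reach the tuple sizes $2d$ and $d+1$ of \cite{FJT}. Does Corollary~\ref{cor:volume} hold with $m=d+1$ for every $v<1$?

We also do not know how $\gamma$ should depend on $v$. Can it be taken polynomial in $1-v$ when $d$ and $m$ are fixed?

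\end{document}
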